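\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\M}{\mathcal M}
\newcommand{\FF}{\mathfrak F}
\newcommand{\ff}{\mathfrak f}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}
\title{The unstable Leibniz rule from a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Leibniz rule of Ivanov, Mikhailov and Wu
for the spectral sequence of a filtered monad. The rule is obtained by
applying one homomorphism to one identity in the cone over a sphere.
The original statement needs two corrections: a sign, and a property of
the filtration that is used in its proof but does not follow from its
hypotheses. Without this property the composition need not exist.
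However, a pairing with suspended classes exists for every filtration,
and it satisfies the Leibniz rule.
\end{abstract}

\maketitle

\section{Introduction}

Products are one of the few general sources of information about
differentials in homotopy spectral sequences. In the unstable range the
composition product is additive in one variable only, and its Leibniz
rule involves the suspension. Compositions of this kind were studied by
Bousfield and Curtis \cite[\S12]{BC} and by Bousfield and Kan \cite{BK},
and the rule is a basic tool in recent machine computations \cite{Baer}.

Ivanov, Mikhailov and Wu \cite{IMW} placed the rule in a general
setting. Their guiding example is a simplicial group with its
accelerated $p$-lower central series. Their main result
\cite[Theorem 3.2]{IMW} concerns any simplicial algebra $A$ over a
filtered monad whose algebras are groups. (We quote the arXiv version.)
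We give a shorter proof of it, in the following form
(Theorem \ref{main}). On every page the Kleisli composition induces a map
$$\odot:E^r_{k,n}(A)\times E^r_{s,t}(S^n)\longrightarrow E^r_{k+s,t}(A),$$
and for $a\in E^r_{k,l}(A)$ and $b\in E^r_{s,t}(S^{l-1})$ one has
\begin{equation}\label{rule}
d^r(a\odot\sigma b)=(-1)^{l+t+1}(d^ra\odot b)+a\odot d^r\sigma b,
\end{equation}
where $\sigma$ is the suspension homomorphism.

The statement printed in \cite{IMW} is not literally true, and
Theorem \ref{main} differs from it in two places.

First, the printed sign is $(-1)^{l+t}$. It is correct if $t$ means the
degree of $\sigma b$. With $t$ the degree of $b$, it fails already for
the fundamental class (Example \ref{bockstein}).

Second, the definition of $\odot$ and the proof in \cite{IMW} use that
the action of the monad passes to the subquotients of the filtration.
This is presented there as a consequence of the axioms, but it is an
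additional property, which we assume and call \emph{compatibility}. It
cannot be dropped: for the accelerated $p$-lower central series of
simplicial groups there is no natural composition even on $E^1$
(Proposition \ref{counter}). The Leibniz rule itself does survive. Under
exactly the hypotheses of \cite{IMW} we construct a pairing $a*b$, equal
to $a\odot\sigma b$ in the compatible case, and prove the rule for it
(Theorem \ref{general} and Corollary \ref{lcs}).

The proof in \cite{IMW} uses a path space, a non-simplicial section of
$\Delta[n]^+\to S^n$, an addition lemma for a simplex with many
non-trivial faces, and three separate verifications on cycles and
boundaries. We need none of these. We view the $r$th page as an image,
as in Cartan and Eilenberg \cite[XV.7]{CE}, so that the composition
descends to it formally. The Leibniz rule then comes from the identity
$\partial z=wy^{-1}$, where $y$ and $z$ are two cones
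(Lemma \ref{cone}). The proof of Theorem \ref{main} uses only elementary
simplicial homotopy theory, and it is complete at the end of
\S\ref{sec_main}. The remaining subsections treat non-compatible
filtrations.

Several ingredients are borrowed. Substituting a simplex with one
non-trivial face into a suspended word is the idea of \cite{IMW}. The
description of the suspension by a cone goes back to Dold and Puppe
\cite{DP}, and our treatment of the sign is a variant of the classical
cross-effect argument for suspensions. We prove the rule before passing
to $E^r$; the stable analogue of this is Burklund's rule for total
differentials, see \cite[Theorem D]{Wu}.

\section{Kleisli composition and the cone}

\subsection{Filtered monads}

Let $F[X]$ be the free group on a pointed set $X$ with the relation
$*=1$. Let $\M$ be a monad on pointed sets with multiplication ${\sf m}$,
with $\M(*)=*$, and with a morphism of monads $F\to\M$. Then every
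$\M$-algebra $(A,{\sf m}^A)$ is a group. For a pointed map $f:X\to A$ and
$w\in\M X$, the {\bf Kleisli composition} is
$$f\odot w={\sf m}^A(\M f(w))\in A.$$
It substitutes the values of $f$ into the word $w$. The map $f\odot-$ is
a homomorphism, it is natural in $X$ and $A$, and it is trivial if $f$ is
trivial.

A {\bf filtration} of $\M$ is a sequence of subfunctors
$\M=\FF_0\supseteq\FF_1\supseteq\cdots$ such that $\FF_iX$ is a normal
subgroup of $\M X$ and ${\sf m}$ maps $\FF_i\FF_jX$ to $\FF_{i+j}X$.
These are the hypotheses of \cite{IMW}. Put $\FF_i=\M$ for $i<0$. An
algebra $A$ is filtered by the normal subgroups
$\ff_i={\sf m}^A(\FF_iA)$; for $A=\M X$ these are the subgroups $\FF_iX$.
For all integers $k,s$ we have
\begin{equation}\label{add}
f(X)\subseteq\ff_k,\quad w\in\FF_sX
\quad\Longrightarrow\quad f\odot w\in\ff_{k+s}.
\end{equation}
Indeed, we may assume that $k,s\geq0$ and write $f={\sf m}^Ag$ with
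$g:X\to\FF_kA$. Then $f\odot w={\sf m}^A({\sf m}(\M g(w)))$, and
${\sf m}(\M g(w))\in\FF_{k+s}A$.

We call the filtration {\bf compatible} if, for every algebra $A$ and all
pointed maps $f,g:X\to A$,
\begin{equation}\label{comp}
f\equiv g \bmod \ff_j,\quad w\in\FF_sX
\quad\Longrightarrow\quad f\odot w\equiv g\odot w \bmod \ff_{j+s}.
\end{equation}
The cases with $j<0$ or $s<0$ follow from the others. The condition says
that ${\sf m}^A$ induces maps
$(\FF_s/\FF_{s+j})(A/\ff_j)\to\ff_s/\ff_{s+j}$. These maps are used in
\cite[\S3.2]{IMW}: for $j=1$ to define $\odot$ on $E^1$, and for $j=r$ to
treat $E^r$.

We apply all these constructions degreewise to simplicial objects. A
pointed homotopy $h:X\times\Delta[1]\to Y$ is a family of pointed maps
$h_\xi:X_q\to Y_q$, $\xi\in\Delta[1]_q$, that commute with the simplicial
operators. Hence natural degreewise constructions preserve homotopies.

\subsection{Moore chains}

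For a simplicial group $G$ we use the {\bf Moore complex}
$N_qG=\bigcap_{i<q}\operatorname{Ker}d_i$ with the differential
$\partial=d_q$. Its cycles are the elements with all faces trivial, its
homology is $\pi_*G$, and the functor $N$ is exact (see \cite{May}). If
$H\triangleleft G$, then every class in $\pi_q(G/H)$ is represented by
some $x\in N_qG$ with $\partial x\in H$, and the boundary map is
$\partial[x]=[\partial x]\in\pi_{q-1}H$.

The boundary map $\delta$ of \cite{IMW} is defined in the same way with
$d_0$ in place of $d_q$. The two maps are related by
\begin{equation}\label{sign}
\delta=(-1)^q\partial\quad\text{on }\pi_q(G/H).
\end{equation}
Indeed, suppose that $u=d_jx\in H$ is the only non-trivial face of $x$,
with $j\geq1$. Then $u$ is a cycle, so the only non-trivial face of
$x\cdot s_{j-1}u^{-1}$ is the $(j-1)$st, and it equals $u^{-1}$. Apply
this for $j=q,\dots,1$.

\subsection{The cone and the suspension homomorphism}

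Fix $n\geq2$. Let $D$ be the quotient of $\Delta[n+1]$ by the union of
all faces but the last. Pointed maps $x:D\to G$ are the elements of
$N_{n+1}G$. The last face is a sphere $S^n\subset D$, and the restriction
of $x$ to it is $\partial x$. We regard $\M S^n$ as a subgroup of $\M D$,
and write $\pr:D\to D/S^n=S^{n+1}$ for the projection.

A simplex of $\Delta[n+1]$ is a non-decreasing sequence of vertices.
Appending the vertex $n+1$ defines pointed maps $C:D_q\to D_{q+1}$ such
that
$$d_iC=Cd_i\quad(0\leq i\leq q),\qquad d_{q+1}C={\rm id}.$$
The maps $C$ and $\pr$ induce filtration-preserving homomorphisms after
applying $\M$, and we denote them by the same letters. The identities
above give
\begin{equation}\label{contr}
u\text{ is a cycle}\quad\Longrightarrow\quad
Cu\text{ is a Moore chain and }\partial Cu=u.
\end{equation}
The composite $\pr C:(S^n)_q\to(S^{n+1})_{q+1}$ is the map
$v\mapsto(v,1)$ to the Kan suspension used in \cite[\S2.2]{IMW}. Thus,
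for every subquotient $T=\FF_i/\FF_j$, the {\bf suspension homomorphism}
is
$$\sigma:\pi_tT(S^n)\longrightarrow\pi_{t+1}T(S^{n+1}),\qquad
\sigma[w]=[\pr Cw].$$

\begin{lemma}\label{cone}
Let $w\in N_t\FF_sS^n$ and $\partial w\in\FF_{s+r}S^n$. Put
$y=C\partial w$ and $z=C(wy^{-1})$. Then $y\in N_t\FF_{s+r}D$,
$z\in N_{t+1}\FF_sD$, and
$$\partial z=wy^{-1},\qquad z\equiv Cw\bmod\FF_{s+r}D.$$
\end{lemma}
\begin{proof}
Apply \eqref{contr} to the cycle $\partial w$. We get
$\partial y=\partial w$, so $wy^{-1}$ is a cycle, and \eqref{contr}
applies again. Finally, $z=Cw\cdot(Cy)^{-1}$.
\end{proof}

\section{Multiplicative spectral sequence of a filtered monad}

\subsection{The pages as images}

Let $A$ be a simplicial $\M$-algebra, and let $E(A)$ be the spectral
sequence of its filtration, with
$E^1_{k,q}(A)=\pi_q(\ff_k/\ff_{k+1})$. We write $E(S^n)$ for
$E(\M S^n)$. Since $\M S^n$ is trivial in degrees below $n$, the homotopy
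groups that occur in the pairings below are abelian. Fix $r\geq1$ and put
$$Q_k=\ff_k/\ff_{k+r},\qquad T_s=\FF_s/\FF_{s+r}.$$
The inclusion induces a map $\theta:Q_k\to Q_{k-r+1}$, which factors as
$$Q_k\longrightarrow\ff_k/\ff_{k+1}\longrightarrow Q_{k-r+1}.$$
On homotopy groups, the image of the first arrow is $Z^r$ and the kernel
of the second is $B^r$. Hence
$$E^r_{k,q}(A)=\pi_qQ_k/\operatorname{Ker}\theta
\cong\operatorname{Im}\theta,$$
and $d^r$ is induced by $\delta:\pi_qQ_k\to\pi_{q-1}Q_{k+r}$. In
particular, $E^r_{s,t}(S^n)=\pi_tT_sS^n/\operatorname{Ker}\theta$.

It follows that maps
$\mu:\pi_*Q_k\times\pi_*T_sS^n\to\pi_*Q_{k+s}$, given for all
$k,s\in\mathbb Z$, descend to $E^r$ as soon as
\begin{equation}\label{theta}
\theta\mu(a,b)=\mu(\theta a,b)=\mu(a,\theta b).
\end{equation}
Indeed, $\theta\mu(a,b)$ then does not change if either argument is
replaced by one with the same image under $\theta$. No additivity is
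needed.

\subsection{The composition and the Leibniz rule}\label{sec_main}

\begin{theorem}\label{main}
Let $\M$ be a monad with a compatible filtration, $A$ a simplicial
$\M$-algebra, $r\geq1$ and $n\geq2$. The Kleisli composition induces maps
$$\odot:E^r_{k,n}(A)\times E^r_{s,t}(S^n)\longrightarrow E^r_{k+s,t}(A).$$
If $l=n+1$, $a\in E^r_{k,l}(A)$ and $b\in E^r_{s,t}(S^n)$, then
$$d^r(a\odot\sigma b)=(-1)^{l+t+1}(d^ra\odot b)+a\odot d^r\sigma b.$$
\end{theorem}

As in \cite{IMW}, one may sum over all spheres and let the composition be
zero when the dimensions do not match. For $l\neq n+1$ all three terms of
the rule are then zero.

\begin{proof}
\emph{The composition.} Lift a pointed map $f:X\to Q_k$, in each degree,
to a pointed map $\tilde f:X\to\ff_k$. By \eqref{add}, $\tilde f\odot-$
induces a homomorphism $T_sX\to Q_{k+s}$, and by \eqref{comp} it does not
depend on the lift. It is therefore natural in $X$ and $A$. So simplicial
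maps $f$ give simplicial homomorphisms, and homotopic maps give homotopic
ones. For $X=S^n$ we obtain maps
$$\odot:\pi_nQ_k\times\pi_tT_sS^n\longrightarrow\pi_tQ_{k+s},$$
additive in the second variable. The three classes in \eqref{theta} are
represented by one and the same element $\tilde f\odot w$. Hence $\odot$
descends to $E^r$. The same element represents the composition on $E^1$,
so the pairing on $E^r$ is induced by that on $E^1$.

\emph{The rule.} Lift $a$ and $b$ to $\pi_lQ_k$ and $\pi_tT_sS^n$,
keeping their names. Represent $a$ by $x:D\to\ff_k$ with
$\partial x\in\ff_{k+r}$, and represent $b$ by $w\in N_t\FF_sS^n$ with
$\partial w\in\FF_{s+r}S^n$. Take $y$ and $z$ from Lemma \ref{cone}. Then
$\pr z$ represents $\sigma b$. Since $\pr w=1$, its boundary is
$\pr y^{-1}$, which therefore represents $\partial\sigma b$. Modulo
$\ff_{k+r}$, the map $x$ is $\pr$ followed by a map $S^l\to Q_k$
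representing $a$. Hence the elements
$$x\odot z,\qquad x\odot w=\partial x\odot w,\qquad x\odot y^{-1}$$
represent $a\odot\sigma b$, $\partial a\odot b$ and
$a\odot\partial\sigma b$ respectively. Applying the simplicial
homomorphism $x\odot-$ to the identity $\partial z=wy^{-1}$, we get
\begin{equation}\label{signless}
\partial(a\odot\sigma b)=\partial a\odot b+a\odot\partial\sigma b
\qquad\text{in }\pi_tQ_{k+s+r}.
\end{equation}
This is the Leibniz rule in the convention $\partial$, where it has no
signs.

\emph{The sign.} By \eqref{sign}, equation \eqref{signless} reads
$$\delta(a\odot\sigma b)=(-1)^{t+1}(\partial a\odot b)
+a\odot\delta\sigma b,$$
and $\delta a=(-1)^l\partial a$. It remains to check that
$(-\partial a)\odot b=-(\partial a\odot b)$. The map
$c=\partial x:S^n\to\ff_{k+r}$ bounds in $\ff_k$, so there is a pointed
homotopy $h$ in $\ff_k$ from $c$ to $1$. By \eqref{comp}, the
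homomorphisms $(c^{-1}h_\xi)\odot-$ and $h_\xi\odot-$ agree on
$\FF_jS^n$ modulo $\ff_{k+r+j}$. Taking $j=s$ and $j=s+r$, we see that
$$v\longmapsto\big((c^{-1}h_\xi)\odot v\big)\cdot(h_\xi\odot v)^{-1}$$
defines a pointed homotopy of maps $T_sS^n\to Q_{k+s+r}$. It joins
$v\mapsto(c\odot v)^{-1}$ to $v\mapsto c^{-1}\odot v$. Evaluating both
ends on $b$ gives the required equality.
\end{proof}

\begin{example}\label{bockstein}
The filtration $\FF_i=p^i\mathbb Z[-]$ of the free abelian group monad is
compatible, and it gives the Bockstein spectral sequence. Let $b$ be the
fundamental class of $S^{l-1}$, so that $t=l-1$. Then \eqref{rule} reads
$d^ra=d^ra$, whereas the sign $(-1)^{l+t}$ would give $2d^ra=0$. The
latter is false for odd $p$ and $r=1$ if the Moore complex of $A$ is
$\mathbb Z\xrightarrow{p}\mathbb Z$ in degrees $l$ and $l-1$.
\end{example}

\begin{example}\label{zassenhaus}
Let $I$ be the augmentation ideal of $\mathbb F_p[G]$. The $p$-lower
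central series of a group $G$ is
$\gamma_iG=\{g\mid g-1\in I^i\}$ \cite{Lazard}. The non-accelerated
filtration $\FF_i=\gamma_{i+1}F$ is compatible. Indeed, if
$w\in\FF_sX$, then $w-1$ is a linear combination of products of $s+1$
factors $u-1$ with $u\in F[X]$. If $f\equiv g\bmod\gamma_{j+1}G$, then
the two images of each factor differ by an element of $I^{j+1}$, so
$f\odot w-g\odot w\in I^{j+s+1}$.
\end{example}

\subsection{Arbitrary filtrations}

We now drop the condition \eqref{comp}. As above, $l=n+1$, and classes
are represented by elements $x\in N_l\ff_k$ and $w\in N_t\FF_sS^n$ with
$\partial x\in\ff_{k+r}$ and $\partial w\in\FF_{s+r}S^n$.

\begin{theorem}\label{general}
For every filtered monad $\M$ and every simplicial $\M$-algebra $A$, the
formula $[x]*[w]=[x\odot Cw]$ defines a natural map
$$*:E^r_{k,l}(A)\times E^r_{s,t}(S^n)\longrightarrow E^r_{k+s,t+1}(A),$$
and
$$d^r([x]*[w])=(-1)^{t+1}[\partial x\odot w]+[x]*d^r[w].$$
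If the filtration is compatible, then $a*b=a\odot\sigma b$.
\end{theorem}
\begin{proof}
By \eqref{add}, $x\odot-$ induces a map of pairs
$(T_sD,T_sS^n)\to(Q_{k+s},1)$. By \eqref{contr} we have $\pi_*T_sD=0$, so
$\pi_{t+1}(T_sD,T_sS^n)\cong\pi_tT_sS^n$, and the class of $Cw$
corresponds to that of $w$. Thus $[x\odot Cw]$ depends only on $x$ and on
$[w]\in\pi_tT_sS^n$, additively in $[w]$.

Since $\pi_lQ_k=\pi_l(\ff_k,\ff_{k+r})$, two representatives $x$ of one
class are homotopic as maps of pairs $(D,S^n)\to(\ff_k,\ff_{k+r})$. They
induce homotopic maps $(T_sD,T_sS^n)\to(Q_{k+s},1)$. Hence $*$ is defined
on $\pi_lQ_k\times\pi_tT_sS^n$. It satisfies \eqref{theta} for the same
reason as before, so it descends to $E^r$.

In the notation of Lemma \ref{cone}, $x\odot z$ represents $[x]*[w]$ and
$x\odot y$ represents $[x]*\partial[w]$. So the identity
$\partial z=wy^{-1}$ gives
$$\partial([x]*[w])=[\partial x\odot w]-[x]*\partial[w].$$
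Now multiply by $(-1)^{t+1}$ and use \eqref{sign}. In the compatible case
we have already seen that $x\odot z$ represents $a\odot\sigma b$.
\end{proof}

The formula shows that $[\partial x\odot w]\in E^r_{k+s+r,t}(A)$ depends
only on the classes of $x$ and $w$ in $E^r$.

\subsection{The $p$-LCS spectral sequence for an odd prime}

Let $p$ be odd, and give $\M=F$ the accelerated filtration
$\FF_i=\gamma_{p^i}F$, with $\gamma_i$ and $I$ as in
Example \ref{zassenhaus}. This is the setting of
\cite[Theorem 3.6]{IMW}. We use two classical facts.
\begin{enumerate}
\item[(A)] If $G$ is a free group and $V=G/\gamma_2G$, then
$\bigoplus I^i/I^{i+1}$ is the tensor algebra of $V$. The map
$g\mapsto g-1$ identifies $\gamma_iG/\gamma_{i+1}G$ with the degree $i$
part of the restricted Lie subalgebra generated by $V$ \cite{Lazard}.
\item[(B)] If $n$ is even and $i$ is not a power of $p$, then
$\pi_*(\gamma_iF[S^n]/\gamma_{i+1}F[S^n])=0$ \cite{6A}.
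\end{enumerate}
By (B), for even $n$ the projection induces an isomorphism
\begin{equation}\label{even}
E^1_{s,*}(S^n)\cong\pi_*\big(\gamma_{p^s}F[S^n]/\gamma_{p^s+1}F[S^n]\big).
\end{equation}

\begin{cor}\label{lcs}
Let $G$ be a simplicial group, $a=[x]\in E^r_{k,l}(G)$ and
$b=[w]\in E^r_{s,t}(S^{l-1})$. Put $d^ra\odot b=[c\odot w]$, where
$c=(\partial x)^{(-1)^l}$ is the cycle representing $d^ra$. Then
$$d^r(a*b)=(-1)^{l+t+1}(d^ra\odot b)+a*d^rb.$$
\end{cor}
\begin{proof}
For even $l$ this is Theorem \ref{general}. Let $l$ be odd, so that
$n=l-1$ is even, and let $\chi$ be the automorphism of $F[S^n]$ that
inverts the generators. By (A) it acts on $\gamma_i/\gamma_{i+1}$ as
$(-1)^i$. By \eqref{even} it acts as $-1$ on $E^1(S^n)$, and hence on
$E^r(S^n)$. By \eqref{add}, $\partial x\odot-$ induces a homomorphism
$E^r_{s,t}(S^n)\to E^r_{k+r+s,t}(G)$. Therefore
$[c\odot w]=[\partial x\odot\chi w]=-[\partial x\odot w]$, and
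Theorem \ref{general} applies again.
\end{proof}

Any pairing induced by the Kleisli composition is natural in $G$ and
satisfies $\iota\odot b=b$, where $\iota$ is the fundamental class of the
sphere. So the next statement shows that compatibility cannot be omitted
from Theorem \ref{main}.

\begin{proposition}\label{counter}
There is no map
$\odot:E^1_{0,2}(G)\times E^1_{1,2p}(S^2)\to E^1_{1,2p}(G)$ that is
natural in the simplicial group $G$ and satisfies $\iota\odot b=b$ for
$G=F[S^2]$.
\end{proposition}
\begin{proof}
The map $g\mapsto g-1$ is a homomorphism
$\gamma_pG/\gamma_{p^2}G\to I^p/I^{2p}$. It gives a natural composite
$$\eta_G:E^1_{1,2p}(G)\longrightarrow H_{2p}(I^p/I^{2p})
\longrightarrow H_{2p}(I^p/I^{p+1}).$$
The chain complex of $I$, with the shuffle product, is a differential
graded algebra filtered by the powers of $I$. Suppose that $G$ is
degreewise free and $V=G/\gamma_2G$. By (A) and the Eilenberg--Zilber and
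K\"unneth theorems, the first page of the resulting multiplicative
spectral sequence is $\bigoplus_{i\geq1}(H_*V)^{\otimes i}$. We denote
its differentials by $\bar d^{\,i}$.

First we find $b$ with $\eta_{F[S^2]}(b)\neq0$. Here $H_*V$ has one
generator $u$, of degree $2$. The class $u^p\neq0$ is represented by the
shuffle power
$$\sum\operatorname{sgn}(J_1,\dots,J_p)\,
v_{J_1}\otimes\dots\otimes v_{J_p}.$$
The sum runs over the ordered partitions of $\{1,\dots,2p\}$ into pairs,
and $v_J$ is the surjection $[2p]\to[2]$ with jumps at $J$. Permuting the
pairs does not change the sign. So this cycle is a linear combination of
elements of the form
$$\sum_{\pi\in\Sigma_p}v_{\pi(1)}\otimes\dots\otimes v_{\pi(p)}
=\sum_{K\subseteq\{1,\dots,p\}}(-1)^{p-|K|}
\Big(\sum_{i\in K}v_i\Big)^{\otimes p},$$
which belong to the restricted Lie algebra. By (A) and \eqref{even},
there is $b\in E^1_{1,2p}(S^2)$ with $\eta_{F[S^2]}(b)=u^p$.

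Now let $G$ be the free simplicial group on non-degenerate generators
$g_0,g_1,g_2$ of degrees $0,1,2$, all of whose faces are trivial except
for the left-normed commutator
$$d_2g_2=[g_1,\underbrace{s_0g_0,\dots,s_0g_0}_{p-1}]\in\gamma_pG.$$
We claim that $\eta_G=0$. The classes $u_i$ of $g_i-1$ form a basis of
$H_*V$. The chains $g_0-1$ and $g_1-1$ are cycles, and the boundary of
$g_2-1$ is $d_2g_2-1\in I^p$. Hence $\bar d^{\,i}=0$ for $i<p-1$, and
$\bar d^{\,p-1}$ is the derivation that kills $u_0,u_1$ and sends $u_2$
to $\rho=\pm[u_1,u_0,\dots,u_0]$. The group $H_{2p}(I^p/I^{p+1})$ is
spanned by $u_2^p$, and
$$\bar d^{\,p-1}(u_2^p)=\sum_{i=0}^{p-1}u_2^i\,\rho\,u_2^{p-1-i}\neq0,$$
because the monomial $u_1u_0^{p-1}u_2^{p-1}$ has coefficient $\pm1$. On
the other hand, $\bar d^{\,p-1}$ vanishes on every class that comes from
$H_{2p}(I^p/I^{2p})$. This proves the claim.

Finally, let $\varphi:G\to F[S^2]$ kill $g_0,g_1$ and send $g_2$ to the
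generator. The class $a=[g_2]\in E^1_{0,2}(G)$ satisfies
$\varphi_*a=\iota$. If $\odot$ existed, we would have
$b=\varphi_*(a\odot b)$, and so
$u^p=\varphi_*\eta_G(a\odot b)=0$, a contradiction.
\end{proof}

The proposition concerns general simplicial groups. It does not
contradict the existence of a composition of arbitrary classes when both
factors come from spheres, and we make no claim about that case beyond
Theorem \ref{general} and Corollary \ref{lcs}.

\end{document}
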